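# Absence of Isospin and Density Waves in Bose–Hubbard Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosonic mixtures with purely on-site interactions have been proposed to form supersolids. We prove restrictions on their order in the thermodynamic limit, valid for any nonzero hopping, any filling and any lattice. If the interspecies interaction $V$ and the intraspecies repulsion $U$ obey $|V|<U$, there is no easy-axis isospin order of any pattern, at any temperature. Applied to two independent copies, this shows that the ordinary Bose–Hubbard model never develops spontaneous density order, in any dimension. For $V>U$, the ground state consists of single-species domains with the density statistics of the one-component model. In particular, the supersolid inferred from exact diagonalization of hexagonal clusters does not survive in large systems.

## I. Introduction

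Cold atoms in optical lattices realize the Bose–Hubbard model with tunable parameters [1]. A second species adds an isospin, and with it easy-axis and counterflow phases [2]. Whether such systems can also crystallize is of particular interest, because the standard route to lattice supersolids uses off-site repulsion [3]. Prada, Richter and Pfannkuche diagonalized the on-site two-component model on hexagonal clusters of eight and ten sites [4]. They found segregation for $V>U$, easy-plane correlations for $V<U$, and a supersolid in the mobile regime at $V\gg U$. The supersolid signal appeared only on the eight-site cluster, which they attributed to commensurability.

Rigorous work on these questions is limited. The ground state is ferromagnetic at $V=U$ [5], and it is fully polarized for $V>U$ when the populations are unconstrained [6]. Demixing at fixed populations is seen numerically [7]. Expansions control the Mott regime [8], and reflection positivity gives condensation of half-filled hard-core bosons [9]. Recent results for spin models include Lee–Yang gap bounds in an ordering field [10] and partial uniqueness of translation-invariant XY equilibrium states [11]. None of these excludes a density wave in the soft-core superfluid, and we know of no earlier proof that does.

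In this work we exclude it for all couplings, fillings and temperatures (Theorem 2). This follows from the absence of easy-axis order for $|V|<U$ (Theorem 1). We then show that no supersolid occurs in the region where Ref. [4] places one (Theorem 3 and the Corollary).

We adapt the loop representations of Tóth, Aizenman–Nachtergaele and Ueltschi [12], written with Brauer diagrams [13]. Exchanging loops between two copies is familiar from dimer models [14], and flipping loops edge by edge from canonical-path arguments [15]. The new step is that loop positivity survives a weak bias toward *any* exchange-symmetric local pattern. An ordered state could therefore be selected without losing positivity, but positivity forbids a sharp nonzero order parameter.

## II. Methods

Let $\Lambda$ be a finite connected graph of degree at most $z$. We consider

$$
H=-t\sum_{\langle ij\rangle}(a_i^\dagger a_j+b_i^\dagger b_j+{\rm h.c.})+\sum_i\Big[v_in_i+\frac U2\sum_{\alpha=A,B}n^i_\alpha(n^i_\alpha-1)+Vn_A^in_B^i\Big],\tag{1}
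$$

with $t,U>0$, $V>-U$ and $|v_i|\le\bar v$. Here $n_i=n_A^i+n_B^i$ and $S_i^z=(n_A^i-n_B^i)/2$. Unless stated otherwise, only the total number $N\le\bar\rho|\Lambda|$ is fixed. The one-component model is the sector without B bosons, and $E_1$ is its ground-state energy.

For $\beta\in[\beta_0,\infty]$, with $\beta_0>0$, a state $\omega$ of entropy $S(\omega)$ has free energy $\mathcal F(\omega)=\omega(H)-S(\omega)/\beta$. Let $\mathcal F_0$ be the minimum. For $0<\gamma\le1$ we call $\omega$ *$\gamma$-low* if $\mathcal F(\omega)\le\mathcal F_0+\gamma|\Lambda|$. This class includes the states selected by weak pinning fields.

Fix a partition of $\Lambda$ into connected *cells* $c$ of at most $D_0$ sites, for instance single sites. A *block* is a connected union of cells. A *cell observable* $F_c$ is a real function of the occupations in $c$ that changes by at most 1 when one boson is added or removed. It is *odd* if it changes sign under A$\leftrightarrow$B. For a block $Q$ we write $F_Q=\sum_{c\subset Q}F_c$ and $n_Q=\sum_{i\in Q}n_i$.

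All constants may depend on $t,U,V,z,\bar v,\bar\rho,\beta_0,D_0$, but not on $\Lambda$ or $\beta$. Every $\gamma$-low state satisfies

$$\sum_i\omega(n_i^2)\le C_2|\Lambda|.\tag{2}$$

Indeed, the on-site interaction is at least $\frac14\min(U+V,2U)n_i^2-Un_i/2$, the hopping has norm at most $tzN$, and $S(\omega)\le(N+2|\Lambda|)\ln2$. An evenly filled Fock state gives $\mathcal F_0\le C|\Lambda|$.

**Labelled particles.** Give particle $k$ a position $x_k$ and a spin $\sigma_k=\pm1$, and let $\Pi$ be the symmetrizer. Let $P_{kl}$ swap two spins, and let $W_{kl}=|w\rangle\langle w|$ with $|w\rangle=|{+-}\rangle+|{-+}\rangle$. Then

$$\sigma_k\sigma_l=P_{kl}-W_{kl}.\tag{3}$$

Define $\tilde H$ by the one-body terms of Eq. (1) plus $\sum_{k<l}\delta_{x_kx_l}I_{kl}$, where $\lambda=(U-V)/2$ and

$$
I_{kl}=\begin{cases}U+\lambda-\lambda(P_{kl}+W_{kl}),&V<U,\\ U+(V-U)\,\mathbb 1[\sigma_k\ne\sigma_l],&V\ge U.\end{cases}
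$$

On symmetric functions with $x_k=x_l$, we have $P_{kl}=1$ and $W_{kl}=2\cdot\mathbb 1[\sigma_k\neq\sigma_l]$. Hence $\tilde H$ commutes with $\Pi$ and equals $H$ on its range. Its off-diagonal entries are nonpositive.

A *diagram* $\Delta$ is a perfect matching of a top row and a bottom row of $N$ points each. We set $\langle\sigma'|\Delta|\sigma\rangle=1$ if every edge between the rows joins equal spins and every edge within a row joins opposite spins. Otherwise the entry is zero. Products and partial traces of diagrams are diagrams, multiplied by 2 for each closed loop. Every diagram is a word in the diagrams $P_{kl}$ and $W_{kl}$ [13].

Let $\mathcal K$ be the cone of nonnegative combinations of the *generators* $|x'\rangle\langle x|\otimes\Delta$. It is finitely generated, hence closed, and it is stable under products. It contains $\Pi$. For $V<U$ it also contains $c-\tilde H$ for large $c$, and therefore $e^{-\tau\tilde H}$ for all $\tau\ge0$.

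**Lemma 1.** *Let $\varrho$ be a density matrix on $n$ spins that is a nonnegative combination of diagrams. Let $F(\sigma)=-F(-\sigma)$ change by at most 2 when one spin is flipped. Then, for every integer $1\le r\le n$,*

$$\Pr\nolimits_\varrho(|F|\le12r)\ge\tfrac1{16}(r/n)^6.$$

*If $n$ is even, then also $\Pr_\varrho(\sum_k\sigma_k=0)\ge(n+1)^{-6}$.*

*Proof.* Let $\mathcal A=\{|F|\le12r\}$ and $p=\Pr_\varrho(\mathcal A)$. Let $\sigma^{kl}$ be $\sigma$ with spins $k\ne l$ flipped. Positivity of $\varrho$ and the Cauchy–Schwarz inequality give

$$q_{kl}:=\sum_{\sigma\in\mathcal A}\langle\sigma^{kl}|\varrho|\sigma\rangle\le\sqrt p.$$

Write $\varrho=\sum_\Delta w_\Delta\Delta$. Identifying the two rows turns the $n$ edges of $\Delta$ into $L(\Delta)$ loops. There are $2^{L(\Delta)}$ *compatible* configurations, meaning $\langle\sigma|\Delta|\sigma\rangle=1$, and $\sum_\Delta w_\Delta2^{L(\Delta)}=1$.

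Flipping both ends of an edge preserves the matrix element. It changes $F$, evaluated on the bottom row, by at most 4. Flipping a whole loop permutes the compatible configurations. Flipping a proper arc makes the two rows differ exactly at the two ends of the arc.

List the edges loop by loop, in cyclic order within each loop. Flipping them in turn takes $F$ to $-F$, so $|F|\le2$ at some step. Thus $|F|\le4r$ at one of the at most $2n/r$ steps divisible by $r$. For each $\Delta$, one such step works for a fraction at least $r/2n$ of the compatible configurations. At that step, the flipped edges form whole loops and an initial arc of one further loop. There are two cases.

- The arc or its complement in the loop has at most $r$ edges. Undoing or completing it leaves $|F|\le8r$. So $\Delta$ contributes at least $w_\Delta2^{L(\Delta)}r/2n$ to $p$.
- Both have more than $r$ edges. Advance each end of the arc by $0,\dots,r-1$ edges. This gives $r^2$ proper arcs with distinct ordered endpoints $(k,l)$, all with $|F|\le12r$. So $\Delta$ contributes at least the same amount to each of these $q_{kl}$.

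Summing over $\Delta$,

$$\frac r{2n}\le p+\frac1{r^2}\sum_{k\ne l}q_{kl}\le2\frac{n^2}{r^2}\sqrt p,$$

which is the first claim.

For the second claim take $\mathcal A=\{\sum_k\sigma_k=0\}$. An edge flip changes the bottom sum by $0$ or $\pm2$, so the sum vanishes at one of the $n+1$ steps. The same count, without moving the arc, gives $1/(n+1)\le p+n(n-1)\sqrt p\le n^2\sqrt p$. ∎

Lemma 1 applies to any density matrix in $\mathcal K$, after conditioning on all positions and tracing out any spins. For the Gibbs state with $V<U$ and $N$ even, it yields

$${\rm Tr}_{N_A=N_B}\,e^{-\beta H}\ge(N+1)^{-6}\,{\rm Tr}\,e^{-\beta H}.\tag{4}$$

In particular, the balanced sector contains a ground state.

**Biased evolution.** Take a family of disjoint blocks $Q$ with at most $D$ sites each. Each block carries a function $\phi_Q\in[0,1]$ of its occupations, which is invariant under A$\leftrightarrow$B and vanishes for $n_Q>\bar n$. Put $\Phi=\sum_Q\phi_Q$.

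Expand $e^{-\tau\tilde H}$ in paths $\xi_s=(x_s,\sigma_s)$, $0\le s\le\tau$. The weights are nonnegative, and the jumps are hops or on-site spin exchanges. Call $Q$ *sealed* if no hop of the path crosses its boundary. Define $T_\epsilon$ by multiplying the weight of each path by $e^{\epsilon R}$, where

$$R=\tfrac12\sum_{Q\ {\rm sealed}}\big[\phi_Q(\xi_0)+\phi_Q(\xi_\tau)\big].$$

The matrix $T_\epsilon$ is real symmetric and commutes with $\Pi$. For $\beta=m\tau$ with $m$ even, set $Z_\epsilon={\rm Tr}\,\Pi T_\epsilon^m$. Then $\varrho_\epsilon=\Pi T_\epsilon^m/Z_\epsilon$ is a density matrix.

**Lemma 2.** *For $\epsilon>0$ and every bosonic state $\omega$,*

$$-\beta\mathcal F(\omega)+\epsilon m\big[\omega(\Phi)-2\tau tzN\big]\le\ln Z_\epsilon\le-\beta\mathcal F_0+\epsilon m\,{\rm Tr}(\varrho_\epsilon\Phi).$$

*Proof.* A block with no hop into, out of or inside it is sealed and has constant $\phi_Q$. Each hop involves at most two blocks. Hence

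$$R\ge\tau^{-1}\int_0^\tau\Phi(\xi_s)\,ds-2\,(\text{number of hops}).$$

It follows that $T_\epsilon\ge e^{-\tau\tilde H'}$ entrywise, where $\tilde H'$ has hopping $te^{-2\epsilon}$ and the extra term $-\epsilon\Phi/\tau$. The entries of $\Pi$ are nonnegative, so the Gibbs variational principle gives $\ln Z_\epsilon\ge-\beta\omega(H')+S(\omega)$. The lower bound follows from

$$\omega(H')\le\omega(H)+2\epsilon tzN-\epsilon\,\omega(\Phi)/\tau.$$

For the upper bound, write $Z_\epsilon$ as an integral over $m$ consecutive paths, closed by a permutation. Under the normalized weight, Jensen's inequality gives

$$Z_0/Z_\epsilon=\mathbb E\,e^{-\epsilon\sum R}\ge e^{-\epsilon\,\mathbb E\sum R}.$$

Now use $R\le[\Phi(\xi_0)+\Phi(\xi_\tau)]/2$. At each multiple of $\tau$, the mean of $\Phi$ is ${\rm Tr}(\varrho_\epsilon\Phi)$. ∎

**Lemma 3.** *Let $V<U$ and $\tau\in[\tau_0/2,\tau_0]$. There is $\epsilon>0$, depending only on $D,\bar n,\tau_0$ and the model constants, such that $T_\epsilon\in\mathcal K$. Hence $\varrho_\epsilon\in\mathcal K$.*

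*Proof.* Let $\tilde H_Q$ collect the terms of $\tilde H$ internal to $Q$. Expand $e^{-\tau\tilde H}$ in a Dyson series in the hops that cross block boundaries. If $Q$ is sealed in a given term, then $\tilde H_Q$ and $\phi_Q$ commute with all factors of that term that are not internal to $Q$. The term therefore equals $\prod_{Q\ {\rm sealed}}e^{-\tau\tilde H_Q}$ times an element of $\mathcal K$. Passing to $T_\epsilon$ replaces each sealed factor by

$$e^{\epsilon\phi_Q/2}\,e^{-\tau\tilde H_Q}\,e^{\epsilon\phi_Q/2}.\tag{5}$$

It suffices to show that this operator lies in $\mathcal K$.

The operator (5) is a direct sum over the set of particles located in $Q$. Only summands with $n\le\bar n$ particles depend on $\epsilon$. In such a summand, expand $e^{-\tau c}e^{\tau(c-\tilde H_Q)}$ in powers, with $c$ large. All resulting words lie in the cone.

Moreover, *every* generator $|x'\rangle\langle x|\otimes\Delta$ on $Q$ occurs as a word. Project on $x$, hop all particles to one site, apply $\Delta$ there as a word in $P_{kl}$ and $W_{kl}$, and hop to $x'$. This uses $t>0$, $\lambda>0$ and the connectedness of $Q$. Only finitely many graphs $Q$ and numbers $n$ occur, and the potential is bounded. So $e^{-\tau\tilde H_Q}$ has an expansion in which every generator has a coefficient above a uniform positive constant.

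At fixed positions, $e^{\epsilon\phi_Q/2}$ is even in $\sigma$, so it is a real polynomial in the products $\sigma_k\sigma_l$. By Eq. (3), it lies in the real algebra spanned by the generators. The difference between (5) and $e^{-\tau\tilde H_Q}$ lies in this finite-dimensional algebra and has norm $O(\epsilon)$. It therefore has an expansion with coefficients $O(\epsilon)$. For small $\epsilon$, the combined coefficients remain positive. ∎

If $\tau_0\le\beta_0/2$, every finite $\beta\ge\beta_0$ can be written as $m\tau$ with $m$ even and $\tau\in[\tau_0/2,\tau_0]$. Lemmas 2 and 3 then give, for $V<U$ and every $\omega$,

$$\omega(\Phi)\le{\rm Tr}(\varrho_\epsilon\Phi)+2\tau_0tzN+\frac{\tau_0}{\epsilon}\big[\mathcal F(\omega)-\mathcal F_0\big],\qquad\varrho_\epsilon\in\mathcal K.\tag{6}$$

## III. Results

We begin with the easy-plane side of the phase diagram.

**Theorem 1.** *Let $|V|<U$. For every $\theta>0$ there are $\gamma>0$ and $K<\infty$ such that*

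$$\sum_{Q\in\mathcal P}\omega(|F_Q|)\le\theta|\Lambda|$$

*for every $\beta\in[\beta_0,\infty]$, every $\gamma$-low state $\omega$, every choice of odd cell observables, and every partition $\mathcal P$ of $\Lambda$ into blocks of at least $K$ sites.*

Taking $\mathcal P=\{\Lambda\}$ and $F_i=2f_iS_i^z$, with $|f_i|\le1$, excludes easy-axis order of any pattern, periodic or not. Finer partitions also exclude ordered domains.

*Proof.* On a given finite system, a $\gamma$-low state at $\beta=\infty$ is $2\gamma$-low at all large finite $\beta$. So we may assume $\beta<\infty$. Put

$$\delta=\frac\theta{12},\qquad b=\frac{4C_2}\theta,\qquad b'=b+2\delta,\qquad\kappa=\frac1{16}\Big(\frac{\delta}{24b'}\Big)^6.$$

*Step 1: nested blocks.* Suppose a connected set of at least $K'$ sites is divided into connected pieces of at most $D$ sites. The pieces can be grouped into connected sets with between $K'$ and $D+(zD+1)K'$ sites. To do so, root a spanning tree of the pieces and repeatedly detach a minimal subtree with at least $K'$ sites. Each has at most $D+zDK'$ sites. Join the final remainder to the last subtree detached.

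Apply this repeatedly inside each member of $\mathcal P$, starting from the cells. Given $12/\delta\le K_1\le\dots\le K_J=K$, we obtain $J$ nested partitions refining $\mathcal P$. Level-$j$ blocks have between $K_j$ and $D_j$ sites, and $D_j$ is determined by $K_1,\dots,K_j$.

*Step 2: a scale without fluctuations.* Sample the occupations from $\omega$, and independently a uniform site. For the level-$j$ block $Q$ containing that site, let $u_j=F_Q/|Q|$ and $\nu_j=n_Q/|Q|$. Odd observables vanish on empty cells, so $|u_j|\le\nu_j$. By Eq. (2), $\mathbb E\nu_j^2\le C_2$.

The pair $(u_{j+1},\nu_{j+1})$ is a conditional average of $(u_j,\nu_j)$, so the mean squared increments telescope. Hence, for some $j<J$,

$$\mathbb E\big[(u_j-u_{j+1})^2+(\nu_j-\nu_{j+1})^2\big]\le\frac{2C_2}{J-1}.\tag{7}$$

Call level-$j$ blocks *small* and level-$(j+1)$ blocks *large*. Let $\mathcal G=\{|u_{j+1}|\ge3\delta,\ \nu_{j+1}\le b\}$. Then

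$$\frac1{|\Lambda|}\sum_{Q\in\mathcal P}\omega(|F_Q|)\le\mathbb E|u_{j+1}|\le\frac\theta2+b\Pr(\mathcal G).\tag{8}$$

It remains to show that $\Pr(\mathcal G)\le\theta/2b$.

*Step 3: measuring which large blocks are ordered.* Choose a Lipschitz function $\vartheta(u,\nu)\in[0,\pi/2]$ that equals $\pi/2$ when $|u|\ge3\delta$ and $\nu\le b$, and vanishes unless $|u|>2\delta$ and $\nu<b+\delta$.

Let $\alpha$ assign 0 or 1 to each large block. Let $\chi_\alpha$ be the product of $\sin\vartheta$ over the blocks marked 1 and $\cos\vartheta$ over the others. Then $\sum_\alpha\chi_\alpha^2=1$. Define $p_\alpha=\omega(\chi_\alpha^2)$ and $\omega_\alpha=\chi_\alpha\omega\chi_\alpha/p_\alpha$, omitting outcomes with $p_\alpha=0$.

As in IMS localization [16], the map $H\mapsto\sum_\alpha\chi_\alpha H\chi_\alpha$ changes only the hopping entries. Each is multiplied by at most two factors $\cos(\vartheta-\vartheta')$, with $|\vartheta-\vartheta'|\le C/K_{j+1}$. The mean energy therefore rises by at most $C|\Lambda|/K_{j+1}^2$.

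The channel $\omega\mapsto\sum_\alpha p_\alpha\omega_\alpha$ is unital, so it does not lower the entropy. There are at most $2^{|\Lambda|/K_{j+1}}$ outcomes, so $\sum_\alpha p_\alpha S(\omega_\alpha)\ge S(\omega)-|\Lambda|\ln2/K_{j+1}$. Altogether,

$$\sum_\alpha p_\alpha\big[\mathcal F(\omega_\alpha)-\mathcal F_0\big]\le\Big(\gamma+\frac C{K_{j+1}}\Big)|\Lambda|,\tag{9}$$

where $C$ depends on $\theta$ but not on $j$. Let $q$ be the probability that the sampled site lies in a large block marked 1. Then $q\ge\Pr(\mathcal G)$.

*Step 4: comparison with a state in the cone.* For each $\alpha$, take the small blocks inside the large blocks marked 1, and set

$$\phi_Q=\frac{|Q|}{D_j}\,\mathbb 1\big[\,|F_Q|>\delta|Q|,\ n_Q\le b'|Q|\,\big].$$

Every density matrix $\varrho\in\mathcal K$ satisfies

$${\rm Tr}(\varrho\,\phi_Q)\le(1-\kappa)|Q|/D_j.$$

To see this, condition on the positions and put $r=\lfloor\delta|Q|/12\rfloor\ge\delta|Q|/24$. If $n_Q<r$ or $n_Q>b'|Q|$, then $\phi_Q=0$. Otherwise, Lemma 1 for the spins in $Q$ gives $|F_Q|\le\delta|Q|$ with probability at least $\kappa$.

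On the other hand, a small block inside a large block marked 1 has indicator 1 unless $|u_j-u_{j+1}|>\delta$ or $|\nu_j-\nu_{j+1}|>\delta$. Averaging over $\alpha$ leaves the distribution of the occupations unchanged. So Eq. (7) bounds the probability of this exception by $2C_2/[(J-1)\delta^2]$.

Apply Eq. (6) to each $\omega_\alpha$, with $\tau_0=\tau_j$ and the corresponding $\epsilon_j$ from Lemma 3. Multiply by $p_\alpha D_j/|\Lambda|$, sum over $\alpha$, and use Eq. (9). The result is

$$\kappa q\le\frac{2C_2}{(J-1)\delta^2}+2\tau_jtz\bar\rho D_j+\frac{\tau_jD_j}{\epsilon_j}\Big(\gamma+\frac C{K_{j+1}}\Big).\tag{10}$$

*Step 5: choice of constants.* We make each of the three terms in Eq. (10) at most $\kappa\theta/6b$, for all $j<J$ at once. First choose $J$, and set $K_1=\lceil12/\delta\rceil$. Given $K_1,\dots,K_j$, and hence $D_j$, choose $\tau_j\le\beta_0/2$ small. Lemma 3 with $D=D_j$ and $\bar n=b'D_j$ fixes $\epsilon_j$. Then choose $K_{j+1}$ large. Choose $\gamma$ last.

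These choices do not depend on $\Lambda$, $\beta$ or $\omega$. They give $q\le\theta/2b$, and Eq. (8) completes the proof. ∎

We now turn to the density. Let $\omega_0$ be the $N$-particle Gibbs state of the one-component model, or its unique ground state if $\beta=\infty$.

**Theorem 2.** *Consider either (a) the one-component model at any $\beta\in[\beta_0,\infty]$, or (b) the two-component model with $V\ge U$ at $\beta=\infty$. For every $\theta>0$ there are $\gamma>0$ and $K<\infty$ such that*

$$\sum_{Q\in\mathcal P}\omega\big(|G_Q-\omega_0(G_Q)|\big)\le\theta|\Lambda|$$

*for every $\gamma$-low state $\omega$, all cell observables $G_c$ depending only on the total occupations, and every partition $\mathcal P$ into blocks of at least $K$ sites.*

The cell observables may be nonlinear, so periodic patterns of multiply occupied sites are covered too.

*Proof.* (a) Regard $\omega\otimes\omega_0$ as a state of Eq. (1) with $V=0$ and $2N$ bosons. By Eq. (4), its free energy exceeds the two-component minimum by at most $\gamma|\Lambda|+6\beta^{-1}\ln(2N+1)$. It is therefore $2\gamma$-low once $|\Lambda|\ge K$ is large. Apply Theorem 1 to the odd observables $F_c=G_c(n_A)-G_c(n_B)$. Averaging over the B copy inside the absolute value gives the claim.

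(b) We use the positivity argument of Refs. [5,6]. Define

$$\psi(x)=\Big(\sum_\sigma\langle x,\sigma|\omega|x,\sigma\rangle\Big)^{1/2}.$$

This is a one-component state with the same distribution of total occupations as $\omega$. The Cauchy–Schwarz inequality gives $|\sum_\sigma\langle x,\sigma|\omega|x',\sigma\rangle|\le\psi(x)\psi(x')$, so its kinetic energy is no larger. Its interaction energy is no larger because $V\ge U$. Thus the two-component ground-state energy equals $E_1$, and $\psi$ is $\gamma$-low. Part (a) applies to $\psi$. ∎

For $V>U$, a uniform total density could still conceal an alternation of the two species. The next result excludes this.

**Theorem 3.** *Let $V>U$ and $\beta=\infty$. For every $\theta>0$ and $D<\infty$ there is $\gamma>0$ such that*

$$\sum_Q\omega\big(\min\{n_A^Q,n_B^Q\}\big)\le\theta|\Lambda|$$

*for every $\gamma$-low state and every partition into blocks of at most $D$ sites.*

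*Proof.* Let $\phi_Q$ indicate that $Q$ contains both species and at most $\bar n$ bosons. The factorization leading to Eq. (5) still holds, and each spin is now conserved.

Consider a matrix element of $e^{-\tau\tilde H_Q}$ with $\phi_Q=1$, evaluated at $V=U$. The paths on which a given A–B pair shares a site throughout $[\tau/3,2\tau/3]$ carry a fraction at least $\kappa'>0$ of it. As in Lemma 3, $\kappa'$ is uniform for fixed $D,\bar n,\tau$. Raising the interspecies interaction to $V$ multiplies this element by at most

$$1-\kappa'\big(1-e^{-(V-U)\tau/3}\big).$$

For small $\epsilon$, this outweighs the factor $e^\epsilon$ in Eq. (5). All other factors can only decrease when $V$ is raised. So $T_\epsilon\le e^{-\tau\tilde H_{V=U}}$ entrywise.

The ground-state energy at $V=U$ is $E_1$. Letting $m\to\infty$ in the lower bound of Lemma 2, we obtain

$$\omega(\Phi)\le2\tau tzN+\frac\tau\epsilon\gamma|\Lambda|.$$

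By Eq. (2), the sum in the theorem is at most $\bar n\,\omega(\Phi)+DC_2|\Lambda|/\bar n$. Choose $\bar n$ large, then $\tau$ small, then $\gamma$ small. ∎

We finally specialize to the setting of Ref. [4]. Let $\Lambda$ be the periodic hexagonal lattice of $L\times L$ unit cells, with $L$ even and $v=0$. Fix $N_A=N_B=N/2$ and write $\rho=N/|\Lambda|$; Ref. [4] has $\rho=1$. The ground state in this sector is unique by the Perron–Frobenius theorem. For complex $|f_i|\le1$, define its normalized structure factors

$$\mathcal S_n(f)=\frac{\big\langle|\sum_if_i(n_i-\rho)|^2\big\rangle}{|\Lambda|^2},\qquad\mathcal S_z(f)=\frac{\big\langle|\sum_if_iS_i^z|^2\big\rangle}{|\Lambda|^2}.$$

**Corollary.** *For all $t,U>0$, as $L\to\infty$:*

1. *If $V\ge U$ or $V=0$, then $\sup_f\mathcal S_n(f)\to0$.*
2. *If $-U<V\le U$, then $\sup_f\mathcal S_z(f)\to0$.*
3. *If $V>U$, then $\mathcal S_z(f)\to0$ for the sublattice sign. The same holds for $f_i=e^{i\mathbf k\cdot\mathbf r_i}$, with arbitrary sublattice amplitudes and any fixed $\mathbf k$ outside the reciprocal lattice.*

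*Proof.* We first check that the balanced ground state is $\gamma$-low for large $L$. For $V<U$, this follows from Eq. (4).

For $V\ge U$, cut the torus into two congruent halves by deleting $2L$ bonds. Let $E'(n)$ be the one-component ground-state energy of a half. Translations and inversion give $\omega_0(n_i)=\rho$, so each deleted bond changes the energy of $\omega_0$ by at most $2t\rho$. Hence

$$\min_n\,[E'(n)+E'(N-n)]\le E_1+4t\rho L.$$

Equation (4), for $V=0$ on a half, shows that the minimum is attained at $n=N/2$. Filling one half with A and the other with B therefore gives a balanced state of energy at most $E_1+4t\rho L$.

The sums in both structure factors are bounded by $2N$, so first-moment bounds suffice. We treat the real and imaginary parts of $f$ separately. Statement 1 follows from Theorem 2, applied to each species if $V=0$. Statement 2 follows from Theorem 1 if $V<U$. At $V=U$, the spin state is totally symmetric [5], so $\langle\sigma_k\sigma_l\rangle=-1/(N-1)$ and $\mathcal S_z\le N/(2|\Lambda|^2)$.

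For statement 3, partition the torus into parallelograms with sides between $\ell$ and $2\ell$ unit cells. In each of them,

$$\Big|\sum_{i\in Q}2f_iS_i^z\Big|\le\Big|\sum_{i\in Q}f_i(n_i-\rho)\Big|+\rho\Big|\sum_{i\in Q}f_i\Big|+2\min\{n_A^Q,n_B^Q\}.$$

The middle term is $O(|Q|/\ell)$. Sum over $Q$, and bound the other two terms by Theorems 2 and 3. Letting $L\to\infty$ and then $\ell\to\infty$ gives the claim. ∎

Statements 1 and 3 rule out the supersolid of Ref. [4], for every candidate unit cell. They also cover the probe proposed there, a potential $\epsilon_A$ acting on the A bosons of one sublattice. The perturbed ground state has excess energy at most $|\epsilon_A|N+O(L)$, so the same estimates apply to it. For $V>U$, the induced sublattice imbalance per site therefore vanishes when $L\to\infty$ and then $\epsilon_A\to0$.

## IV. Conclusions

We have shown that the repulsive Bose–Hubbard model has no spontaneous density order at any filling, nonzero hopping or temperature, on any lattice. In the symmetric mixture, easy-axis order is absent for $|V|<U$. For $V>U$, the ground state on a hexagonal lattice segregates into pure domains without a superimposed crystal. This confirms the short range of the out-of-plane antiferromagnetic correlations seen in Ref. [4], and identifies its supersolid signal as a finite-size effect.

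The results have three limitations. They concern observables diagonal in the occupations, and do not establish easy-plane long-range order. The constants are uniform in the volume but give no useful decay rate. Finally, the total density is not treated for $0<|V|<U$, nor for $V\ge U$ at positive temperature. Theorem 2 is not expected to extend to all $V<U$, since quantum Monte Carlo finds a first-order transition with a density jump at $V=0.9U$ [17].
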